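# Gröbner strata of points for all monomial orders: smoothness or Murphy's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lederer determined the dimension and the number of components of the scheme of reduced finite subschemes of affine space with a given lexicographic initial ideal. We treat all monomial orders and prove a dichotomy. For an explicit class of orders, containing the lexicographic one, these schemes are smooth over $\mathbb Z$, their components are open subschemes of affine spaces, and Lederer's count holds. For every other order they have every singularity type of finite type over $\mathbb Z$. We also prove that the full Gröbner strata have every singularity type, for every monomial order in three or more variables.

## 1. Introduction

Fix a monomial order on $x_1\succ\dots\succ x_n$ and extend it to Laurent monomials. A *standard set* $\Delta$ is a nonempty finite set of monomials closed under division. The *Gröbner stratum* $H^\Delta$ is the affine $\mathbb Z$-scheme whose $R$-points are the ideals $I\subset R[x_1,\dots,x_n]$ such that

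- $\Delta$ is a basis of the quotient, and
- every other monomial is congruent to a combination of smaller monomials of $\Delta$.

It is locally closed in the Hilbert scheme of points [L1]. Let $E^\Delta\subset H^\Delta$ be the open subscheme where the quotient is étale over $R$. Let $r_j(\Delta)$ be the number of monomials of $\Delta$ involving only $x_j,\dots,x_n$.

The *Connect Four sum* of standard sets $\Delta_1,\dots,\Delta_h$ in $x_1,\dots,x_{n-1}$ is
$$\bigl\{\mu x_n^j:\ 0\le j<\#\{i:\mu\in\Delta_i\}\bigr\}.$$
We define *iterated decompositions* of $\Delta$ recursively. For $n\le2$ there is only one, namely $\Delta$ itself. For $n\ge3$, an iterated decomposition is a multiset of pairs $(\Delta_i,D_i)$, where the $\Delta_i$ have Connect Four sum $\Delta$ and $D_i$ is an iterated decomposition of $\Delta_i$. Its *leaves* are the standard sets in $x_1,x_2$ at which the recursion ends. The number of iterated decompositions is Lederer's number $d(\Delta)$.

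### Previous results

For the lexicographic order, Lederer [L2] constructed a *Connect Four morphism* $\tau$ to $H^\Delta$. He proved that it is an immersion and that it induces a homeomorphism onto $E^\Delta$. He deduced that $E^\Delta$ has $d(\Delta)$ irreducible components, which are disjoint and have relative dimension $\sum_j r_j(\Delta)$. Sturmfels had asked whether $H^\Delta$ itself has $d(\Delta)$ components, and [L2] gives counterexamples. To my knowledge this has remained the best result on $E^\Delta$ for $n\ge3$. It concerns one order, and it describes only the underlying topological space.

The combinatorics was developed further in [ELR], and the relation to Białynicki-Birula schemes in [EL]. For $n=2$, the strata over a field are affine spaces for every order; see [ES] and [JS, Example 7.9].

A *singularity type* is a class of pointed schemes of finite type over $\mathbb Z$, under the equivalence generated by smooth morphisms. A collection of schemes satisfies *Murphy's law* if every singularity type occurs on it [V]. Erman [Er] proved Murphy's law for the schemes of homogeneous ideals of finite colength with a given Hilbert function. Five variables suffice for this, as explained in [J, §1]. Jelisiejew [J] proved Murphy's law up to retraction for the Hilbert scheme of points of $\mathbb A^{16}$. Both constructions use non-reduced subschemes of large embedding dimension.

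### New results

Call $\prec$ *almost lexicographic* if it first compares the $(x_1,x_2)$-parts of two monomials, by an arbitrary monomial order in two variables, and then breaks ties lexicographically in $x_3,\dots,x_n$.

Let $\lambda$ be a standard set in $x_1,x_2$. For $\nu\in\lambda$, let $a(\nu)$ and $l(\nu)$ be the largest integers with $x_1^{a(\nu)}\nu\in\lambda$ and $x_2^{l(\nu)}\nu\in\lambda$. Put
$$\delta(\lambda)=|\lambda|+\#\bigl\{\nu\in\lambda:\ x_1^{a(\nu)+1}\succ x_2^{l(\nu)}\text{ and }x_2^{l(\nu)+1}\succ x_1^{a(\nu)}\bigr\}.$$

**Theorem A.** *Let $n\ge2$ and let $\prec$ be almost lexicographic. Then $E^\Delta$ is smooth over $\mathbb Z$. It is the disjoint union of $d(\Delta)$ schemes $E_D$, indexed by the iterated decompositions $D$ of $\Delta$. Each $E_D$ surjects onto $\operatorname{Spec}\mathbb Z$ and is an open subscheme of an affine space over $\mathbb Z$ of relative dimension*
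$$\sum_{j=3}^n r_j(\Delta)+\sum_{\lambda\text{ a leaf of }D}\delta(\lambda).$$

For the lexicographic order, $\delta(\lambda)=r_1(\lambda)+r_2(\lambda)$, so base change recovers Lederer's dimension and component count. We also show that $\tau$ is an open immersion, identify its image, and show that Lederer's homeomorphism is an isomorphism of schemes (Proposition 3.2).

**Theorem B.** *If $\prec$ is not almost lexicographic, then the schemes $E^\Delta$ satisfy Murphy's law.*

**Theorem C.** *For every $n\ge3$ and every monomial order, the schemes $H^\Delta$ satisfy Murphy's law. Every singularity type occurs at a point corresponding to a curvilinear subscheme.*

In both theorems $n$ and the order are fixed, and only $\Delta$ varies. No retraction is involved. The bound $n\ge3$ is optimal. The ambient Hilbert scheme is smooth at all the points we construct, so we make no claim about its singularities.

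The theorems determine exactly for which orders Lederer's conclusions hold.

**Corollary D.** *For $n\ge3$ the following are equivalent:*

1. *$\prec$ is almost lexicographic;*
2. *every $E^\Delta$ is smooth over $\mathbb Z$;*
3. *every $E^\Delta$ is flat over $\mathbb Z$;*
4. *every $E^\Delta_{\mathbb C}$ is reduced;*
5. *every $E^\Delta_{\mathbb C}$ has $d(\Delta)$ irreducible components and $d(\Delta)$ connected components.*

*Moreover, all $E^\Delta_{\mathbb C}$ are equidimensional if and only if $\prec$ is lexicographic.*

They also sharpen the negative answer to Sturmfels' question.

**Corollary E.** *Take the lexicographic order, $n=3$, and any field $k$. Some $H^\Delta_k$ have generically non-reduced components. The number of irreducible components of $H^\Delta_k$ exceeds $d(\Delta)$ by arbitrarily large amounts. Both statements remain true after intersecting with the smoothable component of the Hilbert scheme.*

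## 2. Strict families

We write $\operatorname{lm}$ for the leading monomial. We call a polynomial *monic* if its leading coefficient is a unit.

Let $(R,\mathfrak m,k)$ be a local ring and $W$ a set of monomials. Write $RW$ for the free module on $W$. Let $\varphi:RW\to Q$ be a surjection onto a finite free module, and let $\bar\varphi$ be its reduction modulo $\mathfrak m$. Let $\Delta\subset W$ consist of the monomials that are not leading monomials of elements of $\ker\bar\varphi$. By Nakayama's lemma, $\varphi(\Delta)$ is a basis of $Q$.

**Lemma 2.1.** *The following are equivalent. If they hold, we call $\varphi$ **strict**.*

(a) *Each monomial of $W\setminus\Delta$ is the leading monomial of a monic element of $\ker\varphi$.*

(b) *For each initial segment $M$ of $W$, we have $\varphi(RM)=\varphi(R(M\cap\Delta))$.*

(c) *For each initial segment $M$ of $W$, the module $Q/\varphi(RM)$ is free.*

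*A strict map also has the following property.*

(d) *Let $0\ne\epsilon\in R$ with $\epsilon\mathfrak m=0$, and let $M$ be an initial segment. If $f\in RM$ and $\varphi(f)=\epsilon w$ with $w\in Q/\mathfrak mQ$, then $w\in\bar\varphi(kM)$.*

*Proof.* Conditions (a) and (b) are equivalent by induction along the well-ordering, and (b) clearly implies (c). The surjection $Q/\varphi(R(M\cap\Delta))\to Q/\varphi(RM)$ is an isomorphism modulo $\mathfrak m$. If its target is free, it is an isomorphism. So (c) implies (b). For (d), use (b) and read off coordinates in the basis $\varphi(\Delta)$. ∎

Thus a family over a local ring lies in the Gröbner stratum of its special fibre exactly when $R[x_1,\dots,x_n]\to Q$ is strict.

We also use the following *counting criterion*. Suppose that $|\Delta'|=\operatorname{rank}Q$ and that every monomial outside $\Delta'$ is the leading monomial of a monic element of $\ker\varphi$. Then $\Delta'=\Delta$ and $\varphi$ is strict.

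## 3. Proof of Theorem A

We first record the planar case over $\mathbb Z$.

**Lemma 3.1.** *For $n=2$ and any order, $H^\lambda\cong\mathbb A_{\mathbb Z}^{\delta(\lambda)}$, and $E^\lambda\to\operatorname{Spec}\mathbb Z$ is surjective.*

*Proof.* Let $\operatorname{Spec}A$ be the open subscheme of the Hilbert scheme on which $\lambda$ is a basis. The finitely generated ring $A$ is generated by the coefficients $c_{\mu\nu}$ in the relations $\mu\equiv\sum_{\nu\in\lambda}c_{\mu\nu}\nu$, for $\mu\notin\lambda$. It is graded by Laurent monomials, with $\deg c_{\mu\nu}=\mu/\nu$. We have $H^\lambda=\operatorname{Spec}B$, where $B$ is the quotient of $A$ by all homogeneous elements of degree $\prec1$.

Let $\mathfrak a=(c_{\mu\nu})$. The ring $A$ is smooth over $\mathbb Z$ [F], so $\mathfrak a/\mathfrak a^2$ is free. By the tangent weight formula [ES, Ha], it has a homogeneous basis of degrees
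$$x_1^{a(\nu)+1}x_2^{-l(\nu)},\qquad x_1^{-a(\nu)}x_2^{l(\nu)+1}\qquad(\nu\in\lambda).$$
None of these is $1$, and each pair has product $x_1x_2\succ1$. Hence exactly $\delta(\lambda)$ of them are $\succ1$.

Lift the basis to homogeneous elements $y$ of $\mathfrak a$, and let $y_+$ be those of degree $\succ1$. Smoothness gives graded isomorphisms $\mathbb Z[y]/(y)^N\cong A/\mathfrak a^N$. Therefore $\mathbb Z[y_+]/(y_+)^N\cong B/\mathfrak a^NB$ for all $N$. Both $\mathbb Z[y_+]$ and $B$ have finitely many generators of degree $\succ1$, and some linear functional is positive on all their exponent vectors. So in any fixed degree the truncations have no effect for large $N$. Thus $B=\mathbb Z[y_+]$.

Over any infinite field, choose distinct scalars $c_0,c_1,\dots$ and take the points $(c_i,c_j)$ with $x_1^ix_2^j\in\lambda$. If $x_1^px_2^q\notin\lambda$, then $\prod_{i<p}(x_1-c_i)\prod_{j<q}(x_2-c_j)$ vanishes on them. So this classical grid is a point of $E^\lambda$. ∎

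Now let $n\ge3$ and let $\prec$ be almost lexicographic. Put $z=x_n$, $\bar x=(x_1,\dots,x_{n-1})$ and $h=r_n(\Delta)$. Monomials are compared by their $\bar x$-parts first. So the universal ideal contains a unique polynomial $f(z)=z^h+\cdots$ in $z$ alone.

Let $H^\Delta_\circ$ be the open locus where the discriminant of $f$ is invertible. Let $\widehat H\to H^\Delta_\circ$ be the $S_h$-torsor of orderings $c_1,\dots,c_h$ of the roots of $f$. Let $\operatorname{Conf}_h\subset\mathbb A^h$ be the locus of distinct coordinates.

**Proposition 3.2.** *Slicing by the hyperplanes $z=c_i$ gives an $S_h$-equivariant isomorphism*
$$\widehat H\ \cong\coprod_{(\Delta_1,\dots,\Delta_h)}\operatorname{Conf}_h\times\prod_iH^{\Delta_i},$$
*where the tuples range over those with Connect Four sum $\Delta$. We have $E^\Delta\subset H^\Delta_\circ$, and the preimage of $E^\Delta$ is obtained by replacing each $H^{\Delta_i}$ by $E^{\Delta_i}$.*

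The quotient of the right side by $S_h$ is the source of Lederer's morphism $\tau$, which takes the union of the slices. So $\tau$ is an isomorphism onto $H^\Delta_\circ$.

*Proof.* Consider an $R$-point of $\widehat H$ with quotient algebra $Q$. Then $Q=\prod Q_i$, where $Q_i=Q/(z-c_i)$, and the idempotents lie in the image of $R[z]$. Each $Q_i$ is a locally free quotient of $R[\bar x]$ of positive rank.

Let $M$ be an initial segment of the monomials in $\bar x$. Then $\{\mu z^j:\mu\in M,\ j\ge0\}$ is an initial segment of all monomials. Its span in $Q$ is the product of the spans of $M$ in the $Q_i$. By Lemma 2.1(c), each $Q_i/\operatorname{span}(M)$ is a direct summand of a finite locally free module. It is therefore locally free, of locally constant rank. Hence, locally on $\operatorname{Spec}R$, each $Q_i$ is a point of some $H^{\Delta_i}$.

Conversely, take $Q_i\in H^{\Delta_i}(R)$ and $(c_i)\in\operatorname{Conf}_h(R)$, and form $Q=\prod Q_i$ with $z=c_i$ on $Q_i$. We use the interpolation argument of [L2]. For a monomial $\mu$ in $\bar x$, put $J_\mu=\{i:\mu\in\Delta_i\}$. The polynomial $\mu\prod_{i\in J_\mu}(z-c_i)$ is zero in $Q_i$ for $i\in J_\mu$. In each other $Q_i$ it is a combination of $\bar x$-monomials smaller than $\mu$. Using the idempotents, we obtain a monic relation in $Q$ with leading monomial $\mu z^{|J_\mu|}$. By the counting criterion, $Q$ lies in the stratum of the Connect Four sum.

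These constructions are mutually inverse. If $Q$ is étale, then on each geometric fibre the subalgebra $k[z]/(f)$ is reduced, so $f$ is separable. Finally, $\prod Q_i$ is étale exactly when each $Q_i$ is. ∎

*Proof of Theorem A.* We induct on $n$, starting from Lemma 3.1. By Proposition 3.2, $E^\Delta$ is the disjoint union, over the iterated decompositions $D=\{(\Delta_i,D_i)\}$, of the schemes
$$E_D=\Bigl(\operatorname{Conf}_h\times\prod_iE_{D_i}\Bigr)\Big/\Gamma_D,$$
where $\Gamma_D\subset S_h$ permutes equal pairs. Each $E_D$ surjects onto $\operatorname{Spec}\mathbb Z$.

Suppose that a pair occurs $g$ times and that its scheme $E_{D_i}$ is open in $\mathbb A^N$. Lagrange interpolation by $N$ polynomials of degree $<g$ gives an isomorphism
$$\operatorname{Conf}_g\times(\mathbb A^N)^g\cong\operatorname{Conf}_g\times\mathbb A^{Ng},$$
under which $S_g$ acts trivially on the last factor. The quotient $\operatorname{Conf}_g/S_g$ is the open subscheme of separable polynomials in $\mathbb A^g$. Taking the product over the distinct pairs, we see that $E_D$ is open in an affine space of relative dimension $h+\sum_i\dim(E_{D_i}/\mathbb Z)$. The dimension formula follows because $\sum_ir_j(\Delta_i)=r_j(\Delta)$ for $j<n$. ∎

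## 4. Encoding incidences by strictness

### Conventions

In Sections 4–6, $k$ is algebraically closed and has infinite transcendence degree over its prime field. *Generic* points of the plane have coordinates that are algebraically independent over all data chosen before. For generic points of a curve $u=f(v)$, the same is required of their $v$-coordinates.

A *deformation* is always taken over an Artin local ring $(R,\mathfrak m)$ with residue field $k$. We do not assume that $R$ contains a field. A morphism of schemes of finite type over $\mathbb Z$ that is bijective on the deformations of a $k$-point is étale there. Likewise, two subschemes with the same deformations of a common $k$-point agree near that point. To see this, base change to $k$ in characteristic zero and to the Witt ring of $k$ otherwise, and compare completed local rings.

Let $u,v$ be variables with a monomial order in which $u$ is smaller than some power of $v$. Let $m\ge1$ be least with $u\prec v^{m+1}$. There are two cases:

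(i) $v^m\prec u$;

(ii) $u\prec v$, and so $m=1$.

In this section put $\deg(u^iv^j)=mi+j$. A *graph* over $R$ is a curve $\ell=0$, where $\ell=u-f(v)$ and $f$ is monic of degree $m$. The polynomial $\ell$ is monic, with leading monomial $u$ in case (i) and $v$ in case (ii). On a graph, a monomial $\mu$ restricts to a monic polynomial in $v$ of degree $\deg\mu$.

Let $W_e=\{u^iv^j:i\le e\}$. We allow $e=\infty$ in case (i) only, and then $e-1=\infty$. Every proper initial segment of $W_e$ is finite.

All finite subsets of the $(u,v)$-plane considered below have distinct $v$-coordinates. A deformation of such a set $Y$ is *$e$-strict* if the evaluation map $RW_e\to R^Y$ is strict. The set $Y$ is *$e$-general* if the first $|Y|$ monomials of $W_e$ give a basis of $k^Y$. Every deformation of an $e$-general set is $e$-strict.

**Lemma 4.1.** *Given $Y$ and $e$, the set $Y\cup G$ is $e$-general for every sufficiently large generic set $G$. If $Y=\emptyset$, then $G$ may have any size.*

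*Proof.* For large $|G|$, the first $|Y|+|G|$ monomials include $v^i$ for all $i<|Y|$. So the polynomials in their span that vanish on $Y$ form a space of dimension $|G|$. Each generic point lowers its dimension by one. ∎

### The universality theorem

We use the Mnëv–Sturmfels universality theorem in the form proved by Lee and Vakil [LV]:

> Every singularity type occurs on a $\mathbb Z$-scheme parametrizing distinct labelled points and distinct labelled lines in $\mathbb P^2$, where all incidences and non-incidences are prescribed, the first four points are the standard frame, and each line contains at least three of the points.

**Lemma 4.2.** *For every singularity type there exist a field $k$, a finite set $\Pi\subset k^2$ with nonzero $u$-coordinates, and distinct graphs $L_1,\dots,L_s$ ($s\ge1$) with the following properties.*

- *Each $L_j$ contains at least $m+1$ points of $\Pi$.*
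- *Let $X\subset(\mathbb A^2_{\mathbb Z})^\Pi$ be the scheme of configurations in which, for each $j$, the points labelled by $\Pi\cap L_j$ lie on a graph. Then $X$ has the given singularity type at $\Pi$.*

*Proof.* Take an incidence scheme from [LV]. If it has no lines, the type is smooth, and we may use two points on a line instead. Letting the frame move multiplies the scheme by $\mathrm{PGL}_3$. After a general projective transformation, all points are affine and have distinct $u$-coordinates and distinct $v$-coordinates. The lines are determined by the points, and they have the form $u=\alpha v+\beta$ with $\alpha$ a unit. This settles the case $m=1$.

For $m>1$, take points $(a_i,c_i)$, $1\le i<m$, with new distinct $v$-coordinates $c_i$. Put $A(v)=\prod(v-c_i)$, and let $B(v)$ have degree $<m-1$ with $B(c_i)=a_i$. The graphs through these points are exactly the curves $u=B(v)+A(v)(\alpha v+\beta)$ with $\alpha$ a unit. Apply the automorphism $(u,v)\mapsto(B(v)+A(v)u,\,v)$ of $\{A\ne0\}$ to the configuration, and adjoin the points $(a_i,c_i)$. This works in families. So the new scheme is locally the product of the old one with $\mathbb A^{2(m-1)}$.

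In either case, a translation makes all $u$-coordinates nonzero. ∎

### Imposing one incidence condition

**Lemma 4.3.** *Let $e\ge2$, let $L$ be a graph, and let $Y$ be an $(e-1)$-general set disjoint from $L$. Let $T\subset L$ be finite, with $|T|$ sufficiently large in terms of $|Y|$, $e$ and the order. Then a deformation of $Y\cup T$ is $e$-strict if and only if the deformed points of $T$ lie on a graph.*

*Proof.* **If.** We use the residual exact sequence familiar from the Horace method [Hi]. Let $\ell=0$ be the deformed graph, and let $M$ be a nonempty finite initial segment of $W_e$. Put
$$M'=\{\mu\in W_{e-1}:\mu\operatorname{lm}\ell\in M\},\qquad D=\max_{\mu\in M}\deg\mu.$$
Every degree from $0$ to $D$ occurs in $M$. In case (i) this holds because $v^{\deg\mu}\preceq\mu$. In case (ii) it holds because $M$ is closed under division. Since $\ell$ is monic both for $\prec$ and as a polynomial in $u$, we get a commutative diagram with exact rows
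$$\begin{array}{ccccccccc}
0&\to&RM'&\xrightarrow{\ \ell\ }&RM&\to&R[v]_{\le D}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&R^Y&\to&R^{Y\cup T}&\to&R^T&\to&0.
\end{array}$$

The left cokernel is free, because $\ell$ is a unit on the deformation of $Y$ and $Y$ is $(e-1)$-general. The right cokernel is free by the Vandermonde determinant.

Take $|T|>\deg\mu$ for all $\mu\in W_e$ with $\mu\preceq v^{|Y|}\operatorname{lm}\ell$. If $D<|T|$, the right map is injective. If $D\ge|T|$, then $M'$ contains $1,v,\dots,v^{|Y|}$, so the left map is surjective. In both cases the connecting map of the snake lemma vanishes. The middle cokernel is therefore free, and Lemma 2.1(c) applies.

**Only if.** We induct on the length of $R$. Choose $0\ne\epsilon\in\mathfrak m$ with $\epsilon\mathfrak m=0$. Modulo $\epsilon$, the points of $T$ lie on a graph. Lift its equation to $\ell$. On the deformation of $T$ we then have $\ell=\epsilon\eta$, for some function $\eta:T\to k$.

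Put $K=|Y|+m+1$. Let $\mu_0=v^K$ in case (i) and $\mu_0=u^{e-1}v^K$ in case (ii). Let $M$ be the initial segment of $W_e$ ending at $\mu_0\operatorname{lm}\ell$. We claim that every monomial of $M$ has degree at most $D=\deg\mu_0+m$.

- In case (i), this follows from $v^{\deg\mu}\preceq\mu\preceq uv^K\prec v^{K+m+1}$.
- In case (ii), let $u^iv^j\preceq u^{e-1}v^{K+1}$. If $i=e$, then $j\le K$. If $i<e$, then $v^j\preceq u^{e-1-i}v^{K+1}\preceq v^{K+e-i}$. So $i+j\le K+e=D$.

For $\mu\in\{1,\mu_0\}$, choose $\rho_\mu\in R[v]$ of degree $<|Y|$ such that $\mu-\ell\rho_\mu$ vanishes on the deformation of $Y$. The polynomial $\ell(\mu-\ell\rho_\mu)$ lies in $RM$. Its values are $0$ on $Y$ and $\epsilon\eta\mu$ on $T$. By Lemma 2.1(d), there are $h_1,h_2\in k[v]$ of degree at most $D$ with $\eta=h_1$ and $\eta\mu_0=h_2$ on $T$.

Take $|T|>2D$. Then $h_1\cdot\mu_0|_L=h_2$ identically, so $\deg h_1\le m$. The graph $\ell-\epsilon h_1=0$ contains the deformation of $T$. ∎

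### A tower of point sets

Fix data as in Lemma 4.2, and fix $e_1,\dots,e_s\ge2$. Put $P_0=\emptyset$ and
$$P_j=\Pi\cup P_{j-1}\cup G_j\cup T_j\quad(1\le j\le s+1),\qquad P=P_{s+1}.$$
Here $G_j$ is generic in the plane, $T_j$ is generic on $L_j$ for $j\le s$, and $T_{s+1}=\emptyset$. We choose these sets in the order $G_1,T_1,G_2,\dots,G_{s+1}$, each sufficiently large in terms of the earlier choices. In each application we will impose finitely many further lower bounds of this kind.

For $j\le s$ we have $P_j\cap L_j=(\Pi\cap L_j)\cup T_j$. By Lemma 4.1, the set $P_j\setminus L_j$ is $(e_j-1)$-general.

Let $X'\subset(\mathbb A^2_{\mathbb Z})^P$ be the scheme of configurations in which, for each $j\le s$, the points labelled by $P_j\cap L_j$ lie on a graph. The projection $X'\to X$ is smooth, so $X'$ has the given singularity type at $P$. Lemma 4.3 now gives the following.

**Proposition 4.4.** *A deformation of $P$ lies in $X'$ if and only if the induced deformation of $P_j$ is $e_j$-strict for each $j=1,\dots,s$.* ∎

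## 5. Proof of Theorem B

It suffices to work with three of the variables. Indeed, suppose that $\Delta$ involves only three variables. Then its stratum in $n$ variables is the product of its stratum in three variables with an affine space: each remaining variable is set equal to an arbitrary combination of smaller monomials of $\Delta$. This does not change the quotient algebra.

**Lemma 5.1.** *If $\prec$ is not almost lexicographic, then one of the following holds.*

1. *There are variables $t\succ u\succ v$ such that $u$ is smaller than some power of $v$.*
2. *There are variables $x,y,v$ and coprime positive integers $a,b$ such that the order on these variables refines the weight $(a,b,0)$, and $u=x^b/y^a$ satisfies $1\prec u\prec v^N$ for some $N$.*

*Proof.* Suppose that (1) fails. Then $x_i$ exceeds all powers of $x_{i+1}$ for $i\ge2$. If every Laurent monomial $u\succ1$ in $x_1,x_2$ exceeded all powers of $x_3$, the order would be almost lexicographic. So there is such a $u$ with $1\prec u\prec x_3^N$, and we may take its exponents coprime.

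Both $x_1$ and $x_2$ exceed all powers of $x_3$, so the exponents of $u$ have opposite signs. Write $u=x^b/y^a$ with $\{x,y\}=\{x_1,x_2\}$, and put $v=x_3$. If a Laurent monomial $\mu$ in $x,y,v$ has weight $w>0$, then $\mu^b=y^wu^iv^j$ for some integers $i,j$. This is $\succ1$. ∎

### The first case

The order on $u,v$ is in case (i). Build the tower with all $e_j=\infty$. Require also that $G_1\cup\Pi'$ be $\infty$-general for every $\Pi'\subset\Pi$. List $P$ as $p_1,\dots,p_r$ in the order $G_1,\Pi,T_1,G_2,T_2,\dots,G_{s+1}$.

Let $I_i\subset k[u,v]$ be the ideal of $p_1,\dots,p_i$. Let $\mu_i$ be the smallest leading monomial of an element of $I_{i-1}\setminus I_i$. The standard set of $I_i$ is $\{\mu_1,\dots,\mu_i\}$. In particular $\mu_i\preceq t^{r-1}$.

If a deformation $\tilde p_1,\dots,\tilde p_{i-1}$ is strict, there is a monic $\phi_i\in R[u,v]$ that vanishes on it and has leading monomial $\mu_i$. Its value at any deformation of $p_i$ is a unit, because $\mu_i$ is standard for $I_i$.

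**Lemma 5.2.** *A deformation of $P$ lies in $X'$ if and only if $\{\tilde p_1,\dots,\tilde p_i\}$ is strict for every $i$.*

*Proof.* The "if" part follows from Proposition 4.4. For the converse we induct on $i$. The initial sets up to $G_1\cup\Pi$ are $\infty$-general. Any later $p_i$ is generic in the plane or on some $L_j$. Given $0\ne f\in I_i$, we need a monic polynomial with leading monomial $\operatorname{lm}f$ that vanishes at $\tilde p_1,\dots,\tilde p_i$. Note that $\operatorname{lm}f\ne\mu_i$.

If $\operatorname{lm}f\succ\mu_i$, take such a polynomial for the first $i-1$ points and subtract a scalar multiple of $\phi_i$.

Suppose that $\operatorname{lm}f\prec\mu_i$. All elements of $I_{i-1}$ with leading monomial $\prec\mu_i$ vanish at $p_i$. They span a space defined over the field of the earlier data. By genericity, $p_i$ must belong to some $T_j$, and $f$ must vanish on $L_j$. So $f=\ell_jg$, where $\ell_j$ is the equation of $L_j$ and $g$ vanishes on $P_j\setminus L_j$. This set is $\infty$-general, so some monic polynomial with leading monomial $\operatorname{lm}g$ vanishes on its deformation. Multiply that polynomial by the equation of the deformed graph. ∎

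Choose integers $N_r,\dots,N_1$ with
$$N_i>2K_i+r,\qquad\text{where }K_i=N_{i+1}+\dots+N_r.$$
Let $Z_i$ consist of $N_i$ points of the vertical line $\mathbb A^1_t\times\{p_i\}$. Let $Z=\bigcup Z_i$, and choose all its $t$-coordinates distinct.

**Lemma 5.3.** *A deformation of $Z$ is strict if and only if each $Z_i$ stays on a vertical line $\mathbb A^1\times\{\tilde p_i\}$ and each set $\{\tilde p_1,\dots,\tilde p_i\}$ is strict.*

*Proof.* **If.** Let $\pi_i(t)$ be the monic polynomial of degree $N_i$ vanishing on the deformed $Z_i$. Then $\phi_i\pi_i$ vanishes on $Z_1,\dots,Z_i$. For $j=i+1,\dots,r$ in turn, subtract a polynomial $\phi_j\rho_j(t)$ with $\deg\rho_j<N_j$ to make it vanish on $Z_j$ too. The leading monomial remains $\mu_it^{N_i}$, because $N_i>N_j+r$.

Each monomial in $u,v$ other than $\mu_1,\dots,\mu_r$ is also the leading monomial of a monic relation. So the counting criterion applies to the set $\{\mu_it^c:0\le c<N_i,\ 1\le i\le r\}$.

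**Only if.** We induct on $i$, assuming both assertions for smaller indices. In particular $\phi_i$ exists. Put $K=K_i$.

We show that $u$ is constant on the deformed $Z_i$, by induction on the length of $R$. The argument for $v$ is the same. Choose $\epsilon$ as in Lemma 4.3. We may assume that $u-u_0=\epsilon\eta$ on the deformed $Z_i$, with $u_0\in R$ and $\eta:Z_i\to k$.

Let $v_0\in R$ lift $v(p_i)$. Then $v-v_0$ is a unit on $Z_j$ for $j>i$. For $c\in\{0,K\}$, choose $\rho_c(t)$ of degree $<K$ such that $g_c=t^c-(v-v_0)\rho_c(t)$ vanishes on all these $Z_j$. The polynomial $(u-u_0)\phi_ig_c$ vanishes off $Z_i$ and equals $\epsilon\,\phi_i(p_i)\,\eta t^c$ on $Z_i$. All its monomials are $\prec\mu_it^{K+1}$.

By Lemma 2.1(d), there is a polynomial $h=\sum_qt^qh_q(u,v)$ over $k$, with all monomials $\prec\mu_it^{K+1}$, that vanishes off $Z_i$ and equals $\eta t^c$ on $Z_i$. Its $t$-degree is at most $K+r$, which is less than $N_j$ for $j\le i$. Hence every $h_q$ lies in $I_{i-1}$. For $q>K$, all monomials of $h_q$ are $\prec\mu_i$, so $h_q(p_i)=0$.

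Thus both $\eta$ and $\eta t^K$ agree on $Z_i$ with polynomials in $t$ of degree at most $K$. Since $N_i>2K$, the function $\eta$ is constant. So $Z_i$ stays on a vertical line.

Finally, let $\mu$ be a minimal generator of the initial ideal of $I_i$. Then $\mu\preceq t^r$. Multiply an element of $I_i$ with leading monomial $\mu$ by a polynomial in $t$ of degree $K$ vanishing on the $Z_j$ with $j>i$. This shows that $\mu t^K$ lies in the initial ideal of $Z$. By strictness, it is the leading monomial of a monic polynomial vanishing on the deformation. That polynomial has $t$-degree at most $K+r$, so it vanishes identically on the first $i$ vertical lines. Its coefficient of $t^K$ is monic, has leading monomial $\mu$, and vanishes at $\tilde p_1,\dots,\tilde p_i$. ∎

Let $\Delta$ be the standard set of $Z$. By Lemmas 5.2 and 5.3, the scheme $E^\Delta$ is étale locally isomorphic at $Z$ to $X'\times\mathbb A^{|Z|}$. This settles the first case.

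### The second case

Now let $x,y,v$ and $u=x^b/y^a$ be as in Lemma 5.1(2). If there are monomials in $x,y$ of weight $d$, they are
$$\nu_d,\ \nu_du,\ \dots,\ \nu_du^{e(d)},$$
where $\nu_d$ is the only one with $x$-exponent less than $b$. Choose $d_0\ge ab$ such that $e(d)$ is defined and at least $2$ for all $d\ge d_0$.

Put $d_j=d_0+s+1-j$ for $1\le j\le s$, and build the tower with $e_j=e(d_j)$. Take $G_{s+1}$ so large that $P$ is $e(d)$-general for every weight $d\le d_0$. Define
$$P(d)=P\ \ (d\le d_0),\qquad P(d_j)=P_j,\qquad P(d)=\emptyset\ \ (d>d_1).$$
For $p\in P$, let $w_p$ be the largest $d$ with $p\in P(d)$.

The curve $F_p=x^b-u(p)y^a=0$ is integral, since $u(p)\ne0$ and $\gcd(a,b)=1$. So we can choose a finite set $Z_p$ of smooth points on it such that evaluation
$$(k[x,y]/F_p)_{\le w_p}\to k^{Z_p}$$
is bijective. Here the subscript refers to the weight. Put $Z=\bigcup_pZ_p\times\{v(p)\}$.

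**Lemma 5.4.** *A deformation of $Z$ is strict if and only if the following three conditions hold.*

1. *The coordinate $v$ has a constant value $\tilde v_p$ on each $Z_p$.*
2. *Each $Z_p$ stays on a curve $\tilde F_p=x^b-\tilde u_py^a+(\text{terms of lower weight})=0$. This curve is then unique.*
3. *The configuration $(\tilde u_p,\tilde v_p)_{p\in P}$ lies in $X'$.*

*Proof.* Write $Q=R^Z=\prod Q_p$, and let $Q_{\le d}$ be the image of the polynomials of weight at most $d$.

Suppose that the deformation is strict. Then there is a monic relation with leading monomial $v^{|P|}$. It involves only $v$, and it reduces to a multiple of $\prod_p(v-v(p))$. Hensel's lemma gives (1).

Under (1), the idempotents of $\prod Q_p$ come from $R[v]$, so $Q_{\le d}=\prod(Q_p)_{\le d}$. Strictness therefore makes $Q_p/(Q_p)_{\le ab}$ free. Hence the kernel of $R[x,y]_{\le ab}\to Q_p$ commutes with reduction modulo $\mathfrak m$. It is thus free of rank one, generated by a lift of $F_p$. This gives (2).

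Now assume (1) and (2). The monomials in $x,y$ with $x$-exponent less than $b$ and weight at most $w_p$ form a basis of $Q_p$. This gives the uniqueness in (2). Division by $\tilde F_p$ shows that those of weight at most $d$ span $(Q_p)_{\le d}$. Consequently $Q/Q_{\le d}$ is free. Moreover, for each weight $d$ that occurs,
$$Q_{\le d}/Q_{\le d-1}\cong R^{P(d)},\qquad \nu_du^iv^j\mapsto(\tilde u_p^i\tilde v_p^j)_{p\in P(d)}.$$

A proper initial segment of the monomials consists of all monomials of weight less than some $d$, together with $\nu_dM$ for an initial segment $M$ of $W_{e(d)}$. Its cokernel is an extension of the free module $Q/Q_{\le d}$ by $\operatorname{coker}(RM\to R^{P(d)})$.

So the deformation of $Z$ is strict exactly when the deformation of each $P(d)$ is $e(d)$-strict. This is automatic for $d\le d_0$. By Proposition 4.4, the remaining conditions are equivalent to (3). ∎

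The data in (1)–(3) are obtained from a point of $X'$ by freely choosing the lower coefficients of the $\tilde F_p$, and then choosing points in the smooth loci of these curves. They form a scheme that is smooth over $X'$. By Lemma 5.4, this scheme is étale over $E^\Delta$ at our point, where $\Delta$ is the standard set of $Z$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

By Theorem B we may assume that $\prec$ is almost lexicographic. As in Section 5, we may assume that $n=3$. We follow Jelisiejew's strategy [J] of showing that the only negative tangents are translations. In addition, we show that the positive directions are unobstructed, which is why no retraction appears.

Put $v=x_1$, $x=x_2$, $z=x_3$ and $u=x/z$. Then $1\prec u\prec v$, so we are in case (ii) of Section 4. Grade the polynomial ring by $\deg x=\deg z=1$ and $\deg v=0$. The monomials of degree $d$ are the $z^d\mu$ with $\mu\in W_d$. Since the order is almost lexicographic,
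$$\mu\prec\mu'\quad\Longrightarrow\quad z^d\mu\prec z^{d'}\mu'\quad\text{for all }d,d'.\tag{6.1}$$

### The subscheme

Build the tower with $e_j=s+2-j$. Take the sets $G_j$ so large that $P$ is $0$-general and $1$-general, and that for $1\le j\le s+1$:

$(*)$ no nonzero polynomial of degree at most $2(|P_{j-1}|+s+2)$ in each of $u$ and $v$ vanishes on $G_j$.

Define
$$P(0)=P,\qquad P(d)=P_{s+2-d}\ \ (1\le d\le s+2),\qquad P(d)=\emptyset\ \ (d>s+2).$$
For $p\in P_j\setminus P_{j-1}$, put $N_p=s+3-j\ge2$. Then $p\in P(d)$ exactly when $d<N_p$.

Let $Z$ be the disjoint union of the curvilinear schemes
$$Z_p:\qquad z^{N_p}=0,\qquad x=u(p)z,\qquad v=v(p).$$
Its ideal is homogeneous. In degree $d$ it consists of the $z^dF$ with $F\in kW_d$ vanishing on $P(d)$. Let $\Delta$ be its standard set.

Every deformation of $Z$ is given uniquely by equations
$$z^{N_p}=\sum_{i<N_p}a_{p,i}z^i,\qquad x=\sum_{i<N_p}b_{p,i}z^i,\qquad v=\sum_{i<N_p}c_{p,i}z^i\qquad(p\in P).$$
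Let $\mathbf A$ be the affine space over $\mathbb Z$ with coordinates $a,b,c$, and let $\xi\in\mathbf A(k)$ correspond to $Z$. Near $\xi$, this is an étale chart of the Hilbert scheme.

Scaling $x$ and $z$ gives the coordinates $a_{p,i}$, $b_{p,i}$, $c_{p,i}$ the weights $i-N_p$, $i-1$, $i$. The *negative* coordinates are all the $a_{p,i}$ and the $b_{p,0}$. The coordinates of weight zero are $\tilde u_p=b_{p,1}$ and $\tilde v_p=c_{p,0}$. The others are *positive*. All coordinates of nonzero weight vanish at $\xi$.

The condition that $\Delta$ be a basis is the nonvanishing of a homogeneous determinant. This determinant is nonzero at $\xi$, so it has weight zero. On the resulting open set, $H^\Delta$ pulls back to a closed subscheme $V$ defined by homogeneous equations. We must determine the singularity type of $(V,\xi)$.

### The nonnegative directions

**Lemma 6.1.** *A deformation of $\xi$ whose negative coordinates vanish lies in $V$ if and only if $(\tilde u_p,\tilde v_p)_{p\in P}$ lies in $X'$.*

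*Proof.* Let $Q$ be the deformed algebra. We have $z^dQ/z^{d+1}Q=R^{P(d)}$. For $F\in RW_d$, the class of $z^dF$ in this module is $(F(\tilde u_p,\tilde v_p))_p$.

Suppose that the deformation lies in $V$. Since the equations of $V$ are homogeneous, it stays in $V$ when we set the positive coordinates to zero. The quotient map then becomes the direct sum of the evaluation maps $RW_d\to R^{P(d)}$. By Lemma 2.1(c), each of these is strict. Proposition 4.4 shows that the configuration lies in $X'$.

Conversely, suppose that the configuration lies in $X'$. Then the deformation of $P(d)$ is $d$-strict for every $d$. Let $0\ne F\in kW_d$ vanish on $P(d)$. We have
$$\operatorname{lm}F\succeq v^{|P(d+1)|}.$$
This is clear for $d=0$ and for $d\ge s+2$, and it follows from $(*)$ in the other cases.

Choose a monic $\tilde F\in RW_d$ with leading monomial $\operatorname{lm}F$ that vanishes on the deformed $P(d)$. The image of $z^d\tilde F$ lies in $z^{d+1}Q$. By interpolation on the successive quotients $R^{P(i)}$, this module is spanned by the monomials $z^iv^l$ with $i>d$ and $l<|P(d+1)|$. By (6.1), all of these are smaller than $z^d\operatorname{lm}F$. So $z^d\operatorname{lm}F$ is the leading monomial of a monic relation. This verifies Lemma 2.1(a). ∎

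### The negative directions

Choose $q_1,q_2\in G_1$; they have distinct $u$-coordinates. Let $\mathbf A'\subset\mathbf A$ be the subspace $b_{q_1,0}=b_{q_2,0}=0$, and put $V'=V\cap\mathbf A'$.

Translations of $x$ and $z$ act on $\mathbf A$ and preserve $V$. Translating $\xi$ by $(x_0,z_0)$ gives $b_{p,0}=x_0-u(p)z_0$. So $\mathbb G_a^2\times\mathbf A'\to\mathbf A$ is étale at $(0,\xi)$, and the same holds for its base change $\mathbb G_a^2\times V'\to V$.

**Lemma 6.2.** *The scheme $V'_k$ has no nonzero tangent vector at $\xi$ that involves only negative coordinates.*

*Proof.* By homogeneity, it suffices to consider a vector involving only the coordinates of one weight $-\kappa$, with $\kappa\ge1$. It is a strict deformation over $k[\epsilon]/(\epsilon^2)$ of the form
$$z^{N_p}=\epsilon\alpha(p)z^{N_p-\kappa},\qquad x=u(p)z+\epsilon\beta(p),\qquad v=v(p).$$
Here $\alpha(p)=0$ if $\kappa>N_p$, and $\beta=0$ if $\kappa>1$. Also $\beta(q_1)=\beta(q_2)=0$.

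We prove by induction on $j$ that $\alpha=\beta=0$ on $P_j$. Put $d=s+3-j\ge2$, so that $P(d)=P_{j-1}$ and $N_p=d$ on $P_j\setminus P_{j-1}$. If $\kappa>d$, there is nothing to prove. Assume that $\kappa\le d$. Then $P(d-\kappa)\supset P_j$.

Let $0\ne F\in kW_d$ vanish on $P_{j-1}$. In the deformed algebra, $z^dF$ maps to
$$\epsilon z^{d-\kappa}(\alpha F+\beta\,\partial_uF).$$
Apply Lemma 2.1(d), take the homogeneous part of degree $d-\kappa$, and use (6.1). We obtain $h_F\in kW_{d-\kappa}$, with all monomials $\preceq\operatorname{lm}F$, such that
$$h_F=\alpha F+\beta\,\partial_uF\quad\text{on }P_j.\tag{6.2}$$

Let $\pi=\prod_{p\in P_{j-1}}(v-v(p))$. Let $\sigma=u-\rho(v)$ vanish on $P_{j-1}$, with $\deg\rho<|P_{j-1}|$. For $j=1$ this means $\pi=1$ and $\sigma=u$. Put
$$A=h_\pi,\qquad B=h_{u\pi}-uh_\pi.$$
By (6.2), we have $A=\alpha\pi$ and $B=\beta\pi$ on $P_j$. Therefore
$$\pi h_F=AF+B\,\partial_uF\tag{6.3}$$
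holds on $P_j$.

For $F\in\{\sigma,u\sigma,u^d\pi\}$, both sides of (6.3) have $u$-degree at most $2d$ and $v$-degree at most $2|P_{j-1}|+d$. By $(*)$, equation (6.3) is then an identity of polynomials. The first two choices of $F$ give
$$\pi h_\sigma=A\sigma+B,\qquad \pi(h_{u\sigma}-uh_\sigma)=B\sigma.$$
Since $\pi$ and $\sigma$ are coprime, $\pi$ divides $B$, and hence also $A$.

All monomials of $A$ are $\preceq\operatorname{lm}\pi$, and all monomials of $B$ are $\preceq u\operatorname{lm}\pi$. The only monomials $\preceq u$ are $1$ and $u$. So there are constants $\alpha_0,\beta_0,\beta_1$ with
$$A=\alpha_0\pi,\qquad B=(\beta_0+\beta_1u)\pi,\qquad h_\sigma=\alpha_0\sigma+\beta_0+\beta_1u.$$

The function $\beta_0+\beta_1u$ vanishes at $q_1$ and $q_2$. For $j=1$, this is because it equals $\beta$ there. For $j>1$, it is because $\sigma$ vanishes on $P_{j-1}$, and so does $h_\sigma$ by (6.2) and the induction hypothesis. Hence $B=0$.

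Finally, (6.3) for $F=u^d\pi$ gives $h_F=\alpha_0u^d\pi$. Since $h_F\in kW_{d-\kappa}$, we get $\alpha_0=0$. Thus $\alpha\pi=\beta\pi=0$ on $P_j$. As $\pi$ has no zero on $P_j\setminus P_{j-1}$, the induction is complete. ∎

### Conclusion

Let $y_1,\dots,y_N$ be the negative coordinates of $\mathbf A'$. Every homogeneous equation of $V'$ of negative weight has the form $\sum_ig_iy_i$, and its differential at $\xi$ is $\sum_ig_i(\xi)\,dy_i$. Equations of other weights have zero derivative at $\xi$ in the directions $y_i$. By Lemma 6.2, the matrix of the coefficients $g_i(\xi)$ has rank $N$. Hence all the $y_i$ vanish in the local ring of $V'$ at $\xi$.

Lemma 6.1 now shows that, near $\xi$, the scheme $V'$ is the product of $X'$ with the affine space of positive coordinates. So $H^\Delta$ has the prescribed singularity type at $Z$. This proves Theorem C. ∎

The proof also shows that all subschemes near $Z$ in $H^\Delta$ are non-reduced. Indeed, after a translation, their pieces have coordinate rings $k[z]/(z^{N_p})$ with $N_p\ge2$.

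## 7. Proofs of the corollaries

*Proof of Corollary D.* Theorem A shows that (1) implies (2)–(5). If (1) fails, apply Theorem B to the following three singularity types:

- $\operatorname{Spec}\mathbb F_p$;
- the generic point of $\operatorname{Spec}\mathbb Z[t]/(t^2)$;
- the characteristic-zero origin of the union of a line and a transversal plane.

The first contradicts (2) and (3), and the second contradicts (4). The third gives intersecting components of different dimensions. This contradicts both (5) and equidimensionality.

For the lexicographic order, Theorem A gives equidimensionality. If $\prec$ is almost lexicographic but not lexicographic, then $x_2^m\prec x_1\prec x_2^{m+1}$ for some $m\ge1$. The standard set $\{1,x_1,x_2,\dots,x_2^m,x_3\}$ has two iterated decompositions:

- one with leaves $\{1,x_1\}$ and $\{1,x_2,\dots,x_2^m\}$, on which $\delta$ takes the values $3$ and $2m+2$;
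- one with leaves $\{1\}$ and $\{1,x_1,x_2,\dots,x_2^m\}$, on which $\delta$ takes the values $2$ and $2m+4$.

So the dimensions of the two components differ by one. ∎

*Proof of Corollary E.* Apply the construction of Section 6 at points of the characteristic of $k$. The type of $\operatorname{Spec}\mathbb Z[t]/(t^2)$ gives a generically non-reduced component.

Next take the origin in a union of independent coordinate subspaces of dimensions $1,\dots,N$. This gives at least $N$ components of $H^\Delta_k$ through one point. By the last remark of Section 6, none of them meets $E^\Delta_k$. The open subscheme $E^\Delta_k$ contributes $d(\Delta)$ further components.

Finally, the curvilinear locus is a smooth open subscheme of the Hilbert scheme. It contains the reduced subschemes and lies in the smoothable component. So both conclusions persist after intersecting with that component. ∎
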